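\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Exponential convergence of the scalar curvature]{Exponential Convergence of the Scalar Curvature Along the Conical K\"ahler-Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

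\begin{abstract}
When the twisted canonical bundle is semi-ample, we prove that the scalar curvature of the normalized conical K\"ahler-Ricci flow converges to minus the Kodaira dimension, uniformly off the divisor and exponentially fast. The cone divisor is an arbitrary simple normal crossing divisor. When the twisted canonical bundle is big and nef the error is $O(t^3e^{-t})$, and the exponent is optimal. Both rates are new even for the smooth K\"ahler-Ricci flow.
\end{abstract}

\maketitle

\section{Introduction}

On a compact K\"ahler manifold of dimension $n$ with semi-ample canonical bundle, the normalized K\"ahler-Ricci flow exists for all time and converges weakly to a twisted K\"ahler-Einstein metric on the canonical model \cite{TZ,ST12}. Its curvature tensor is usually unbounded, but its scalar curvature $R$ is not. This was shown by Zhou Zhang \cite{Zh} for manifolds of general type and by Song-Tian \cite{ST16} in every Kodaira dimension $\kappa$. Jian \cite{Ji} then proved that $R\to-\kappa$ away from the singular fibers, and recently Lei Zhang and Zhenlei Zhang \cite{ZZ} proved that the convergence is uniform on the whole manifold. Their theorem gives no rate when $0<\kappa<n$. When $\kappa=n$ it gives $-Ce^{-t}\leq R+n\leq C(1+t)^{-1}$.

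Less is known for the conical flow of \cite{CW,LZ,Sh}, which is the analogous flow on a log pair. Edwards \cite{Ed} extended the bound of Song-Tian to this setting under two further assumptions: the cone divisor is pulled back from the base of the fibration, and the initial metric is a model cone metric with small coefficient. See also \cite{YZ}. The first assumption excludes every pair whose divisor meets the general fiber. Here we remove both assumptions and replace the bound by convergence at an exponential rate.

Let $M$ be a compact K\"ahler manifold of dimension $n$, let $D=\sum D_i$ be a simple normal crossing divisor, possibly empty, and put $D_\beta=\sum(1-\beta_i)D_i$ with real $0<\beta_i<1$. The normalized conical K\"ahler-Ricci flow is
\begin{equation}\label{CKRF}
\frac{\partial}{\partial t}\omega=-\Ric(\omega)-\omega+2\pi[D_\beta],\qquad \omega(0)=\omega_0+\ddbar\varphi_0 .
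\end{equation}
Here $\omega_0$ is a K\"ahler metric and $\varphi_0$ is any continuous $\omega_0$-plurisubharmonic function, so all conical initial metrics are allowed. By the solution we mean the unique one with bounded potentials which is smooth on $M\setminus D$ for $t>0$.

We call $K_M+D_\beta$ \emph{semi-ample} if there are a surjective holomorphic map $\pi:M\to Y$ with connected fibers onto a normal projective variety, and an ample $\RR$-divisor $L$ on $Y$, with $c_1(K_M+D_\beta)=\pi^*c_1(L)$. We put $\kappa=\dim Y$.

\begin{thm}\label{main}
Suppose $K_M+D_\beta$ is semi-ample. There is $\gamma>0$ such that for each $t_0>0$ the scalar curvature of the solution to \eqref{CKRF} satisfies, for some $C>0$,
\[ |R(t)+\kappa|\leq Ce^{-\gamma t}\quad\text{on } M\setminus D \text{ for all } t\geq t_0 .\]
\end{thm}

If $K_M+D_\beta$ is big and nef, then $M$ is projective and the base point free theorem \cite{BCHM} shows that Theorem \ref{main} applies with $\kappa=n$. In this case we find the best exponent.

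\begin{thm}\label{big}
Suppose $K_M+D_\beta$ is big and nef. Then
\[ -Ce^{-t}\leq R(t)+n\leq Ct^3e^{-t}\quad\text{on } M\setminus D\text{ for all } t\geq1 .\]
\end{thm}

\begin{remark}
On a curve of genus at least two, the flow starting at twice the K\"ahler-Einstein metric has $R+1=(1+e^t)^{-1}$. So the exponent in Theorem \ref{big} cannot be improved. We do not know whether the factor $t^3$ can be removed, or whether every $\gamma<1$ is allowed when $0<\kappa<n$.
\end{remark}

\begin{remark}
For boundedness alone (Proposition \ref{bound}) it suffices, as in \cite{Ed}, that $c_1(K_M+D_\beta)$ be the pullback of a K\"ahler class on some compact manifold. The time $t=0$ has to be excluded. On a curve, the model metric $\omega_0+k\ddbar\|S\|^{2\beta}$ has scalar curvature asymptotic to $-c|z|^{2-4\beta}$ at a cone point, which is unbounded for $\beta>\frac12$.
\end{remark}

The flow exists for all time exactly when $K_M+D_\beta$ is nef. The recent preprint \cite{OA} proves log abundance for projective pairs with rational boundary. A nef $K_M+D_\beta$ is a convex combination of nef klt adjoint divisors with rational boundary \cite{Bi}. This gives the following corollary, which is the only place where \cite{OA} is used.

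\begin{cor}
Granting \cite{OA}, the conclusion of Theorem \ref{main} holds for every solution of \eqref{CKRF} on a projective manifold that exists for all time.
\end{cor}

The proof runs the estimates of Song-Tian \cite{ST16} at every length scale $k^{-1/2}$, replacing the fixed reference form by a Bergman metric of level $k$ on $Y$. The use of peak sections on $Y$ to make the gradient of the Ricci potential small appears in \cite{ZZ}. Our rate comes from letting $k$ grow with $t$, which makes the estimate for the Ricci potential improve itself.

This requires a partial $C^0$ estimate on $Y$ at all scales. For $D=\emptyset$ it is due to Lee-Tosatti-Zhang \cite{LTZ}, building on \cite{DS,LS,Sz}. We give a different proof, based on the heat kernel, which allows cone divisors and real coefficients. It uses the RCD property of the limit. Such properties are proved in \cite{Sz,GSS} in related settings, and we derive the case we need from the flow.

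The paper is organized as follows. Section 2 sets up the equation, and Section 3 contains the local estimates. In Section 4 we bound the potential and the scalar curvature, and in Section 5 we prove that the potential converges exponentially in $L^1$. Section 6 studies the limiting metric, and Section 7 proves the partial $C^0$ estimate. Theorem \ref{main} is proved in Section 8 and Theorem \ref{big} in Section 9.

\section{Preliminaries}

We write $\Delta=\tr_\omega\ddbar$ and $\Box=\partial_t-\Delta$. The letters $C$ and $c$ denote positive constants which may change from line to line.

Write $L=\sum a_iL_i$ with $a_i>0$ and $L_i$ very ample. Let $h_i$ be the Fubini-Study metric on $L_i$ and $\theta_i$ its curvature form. Put
\[\omega_Y=\sum a_i\theta_i,\qquad \chi=\pi^*\omega_Y,\qquad \omega_t=\chi+e^{-t}\omega_0 .\]
Then $\int_M\omega_t^n=v_0e^{-(n-\kappa)t}(1+O(e^{-t}))$, where $v_0=\binom n\kappa\int_M\chi^\kappa\wedge\omega_0^{n-\kappa}$. Let $S_i$ be a section defining $D_i$, with a smooth norm $\|S_i\|<1$. Choose a smooth volume form $\Omega$ so that
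\[\mu=\Omega\prod\|S_i\|^{-2(1-\beta_i)}\]
is a probability measure with $\ddbar\log\mu=\chi-2\pi[D_\beta]$. The density of $\mu$ lies in $L^p$ for some $p>1$.

We replace $\omega(t)$ by $(1+e^{-t})\,\omega(\log(1+e^t))$. This solves the same equation, is defined for all $t\in\RR$, and lies in the class of $\omega_t$. The scalar curvature changes by a factor $1+O(e^{-t})$, so it suffices to treat this solution. The flow becomes
\begin{equation}\label{MA}
\omega=\omega_t+\ddbar\varphi,\qquad \omega^n=v_0e^{-(n-\kappa)t}e^{u}\mu,\qquad u=\varphi+\dot\varphi .
\end{equation}

Let $\mu_j=\Omega\prod(\|S_i\|^2+j^{-1})^{-(1-\beta_i)}$. By the construction of the flow in \cite{BG} (see also \cite{LZ,Sh}), $\varphi$ is the limit in $C^\infty_{loc}((M\setminus D)\times\RR)$ of smooth solutions of \eqref{MA} with $\mu_j$ in place of $\mu$. These solutions are bounded on each compact time interval independently of $j$. Their metrics solve $\partial_t\omega=-\Ric-\omega+\Theta$, where
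\begin{equation}\label{theta}
\Theta=\chi-\ddbar\log\mu_j\geq-C\epsilon_j\omega_0,\qquad \epsilon_j=\sum_i\frac{j^{-1}}{\|S_i\|^2+j^{-1}} .
\end{equation}
We call them the \emph{smooth flows}. The conical flow solves the same equation on $M\setminus D$ with $\Theta=0$. In both cases we put $\rho=\Ric-\Theta$ and $\cS=\tr_\omega\rho$, so that $\cS=R$ for the conical flow. Then
\begin{equation}\label{basic}
\rho=-\chi-\ddbar u,\qquad \dot u=-\cS-\kappa,\qquad \Box\cS=|\rho|^2+\cS .
\end{equation}

Let $\ell=\sum\log\|S_i\|^2$. On a time interval where $\omega\geq c\omega_0$, the function $\Delta\ell$ is bounded on $M\setminus D$. Adding $\delta(\ell-Ct)$ and letting $\delta\to0$ shows that the maximum principle holds on $M\setminus D$ for functions which are bounded above. We will often use the following consequence. If $Q$ is bounded above for $t\geq t_1$, and $\tau=t-t_1$, then
\begin{equation}\label{ode}
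\Box Q\leq b(a^2-Q^2)\ \text{ wherever } Q>0\quad\Longrightarrow\quad Q\leq a+\frac1{b\tau}.
\end{equation}
On a smooth flow we may take $Q=-\cS-n$, $a=0$, $b=1/n$ and $t_1\to-\infty$. Thus
\begin{equation}\label{lower}
\cS\geq-n
\end{equation}
for the smooth flows, and hence for the conical flow. It follows that $\partial_t(e^t\dot\varphi)\leq ne^t$. Comparing $\dot\varphi(t)$ with its values on $[t-1,t]$ and on $[t,t+1]$ and integrating, we get
\begin{equation}\label{dot}
|\dot\varphi(t)|\leq C\Big(1+\sup_{[t-1,t+1]}|\varphi|\Big).
\end{equation}

Finally we recall the uniform estimate of \cite{DP,EGZ08}. Let $t\geq0$ and $q>1$, and let $F\omega_0^n$ be a probability measure. Then the bounded solution of
\begin{equation}\label{CY}
(\omega_t+\ddbar\phi)^n=\Big(\int_M\omega_t^n\Big)F\omega_0^n
\end{equation}
has oscillation bounded in terms of $q$ and $\|F\|_{L^q}$, independently of $t$.

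\section{Schwarz Lemma, Gradient and Laplacian Estimates}

We prove the next two lemmas first for the smooth flows, and then transfer them to the conical flow. The first is a scaled form of the estimates of \cite{ST16}.

\begin{lem}\label{scale}
Let $k,A\geq1$, and let $g\in C^\infty(M)$ be such that $\chi_g=\chi+\ddbar g$ is the pullback, by a holomorphic map, of a K\"ahler metric with bisectional curvature at most $Ak$. Put $w=u-g$ and $\psi=\tr_\omega\chi_g$. Suppose $\Theta\geq-A\omega$ and $|w|\leq A/k$ on $[t_0-3/k,t_0]$. Then on $[t_0-1/k,t_0]$ the function $G=4|\nabla w|^2+4\psi/k$ satisfies
\[ G\leq C/k,\qquad \Box G\leq C-2|\rho|^2,\]
where $C=C(n,A)$. If $k=1$, then also $|\cS(t_0)|\leq C$.
\end{lem}

\begin{proof}
By \eqref{basic}, $\rho=-\chi_g-\ddbar w$ and $\Box w=\psi-\kappa$. The Chern-Lu and Bochner formulas give
\begin{align*}
\Box\psi&\leq(1+A)\psi+Ak\psi^2-|\nabla\psi|^2/\psi,\\
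\Box|\nabla w|^2&\leq(1+A)|\nabla w|^2-|\ddbar w|^2+2|\nabla\psi||\nabla w| .
\end{align*}
So $Q=\log\psi-(A+1)kw$ satisfies $\Box Q\leq k(C-\psi)\leq k(C-ce^Q)$. By \eqref{ode}, $\psi\leq C$ for $t\geq t_0-2/k$.

On this interval $\Box\psi\leq Ck-c|\nabla\psi|^2$, and Young's inequality yields
\[\Box G\leq C+Ck|\nabla w|^2-4|\ddbar w|^2,\qquad \Box w^2\leq C/k-2|\nabla w|^2 .\]
With $\tau=t-t_0+2/k$ and $C'$ large, $\Box(\tau G+C'w^2)\leq C/k$. Hence $\tau G\leq C/k^2$, which is the first claim. The second follows because $|\rho|^2\leq2|\ddbar w|^2+C$.

If $k=1$, then $\Box(\cS+G)\leq C+\cS-|\rho|^2\leq C-c(\cS+G)^2$. We conclude by \eqref{ode} and \eqref{lower}.
\end{proof}

The second lemma is a version of an estimate of Bamler-Zhang \cite{BZ}.

\begin{lem}\label{caloric}
Suppose that $\Theta\geq-A\omega$, $|\cS|\leq A$, $\Box H=0$ and $|H|\leq A$ for $\tau=t-t_1\in(0,\tau_0]$, where $\tau_0\leq1$. Then $|\nabla H|^2+|\partial_tH|\leq C(n,A)/\tau$.
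\end{lem}

\begin{proof}
We have $\Box|\nabla H|^2\leq(1+A)|\nabla H|^2-|\ddbar H|^2$. So $\tau|\nabla H|^2+(2+A)H^2$ is a subsolution, which gives the gradient bound. Next, $\Box\Delta H=\langle\rho+\omega,\ddbar H\rangle$. Thus $Q=\pm\Delta H+|\nabla H|^2-\cS$ satisfies
\[\Box Q\leq C/\tau-\tfrac14|\ddbar H|^2\leq C/\tau^2-cQ^2 .\]
Apply \eqref{ode} on $[\tau/2,\tau]$.
\end{proof}

\begin{lem}\label{qual}
On each compact time interval the smooth flows satisfy $\omega\geq c\omega_0$ and $|\dot\varphi|+|\nabla u|+|\cS|\leq C$, with constants independent of $j$.
\end{lem}

\begin{proof}
The bound on $\dot\varphi$ is \eqref{dot}. By \eqref{theta} and the Chern-Lu formula, $\Box\log\tr_\omega\omega_0\leq1+C\tr_\omega\omega_0$. Also $\Box\varphi\geq c\,\tr_\omega\omega_0-C$. Applying \eqref{ode} to $\log\tr_\omega\omega_0-C'\varphi$ on a larger interval gives $\omega\geq c\omega_0$. Then $\Theta\geq-C\omega$, and Lemma \ref{scale} applies with $g=0$ and $k=1$.
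\end{proof}

The constants in Lemma \ref{qual} depend on the interval, and we use them only qualitatively. In the limit they show that the functions in the proof of Lemma \ref{scale} are bounded above on $M\setminus D$, so that the maximum principle applies. Therefore \emph{Lemma \ref{scale} holds for the conical flow, with $\Theta=0$ and the same constant $C(n,A)$}.

Similarly, we solve $\Box H=0$ along the conical flow by taking limits of solutions along the smooth flows. The initial data will be either $\cS(t_1)$ or a fixed smooth function on $M$. Lemmas \ref{caloric} and \ref{qual} show that the limit has bounded gradient and Laplacian away from the initial time. Hence Lemma \ref{caloric} also holds for it, with $\Theta=0$.

From now until Section 9, $\omega$ denotes the conical flow.

\section{Uniform Bound on Potential and Scalar Curvature}

For $t\geq0$ let $\xi_t$ be the bounded solution of
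\[(\omega_t+\ddbar\xi_t)^n=v_0e^{-(n-\kappa)t}e^{\xi_t}\mu .\]
It is smooth on $M\setminus D$ \cite{GP}. Comparison with the solution of \eqref{CY} for $F\omega_0^n=\mu$ gives $|\xi_t|\leq C$.

\begin{prop}\label{bound}
On $(M\setminus D)\times[0,\infty)$ we have $|\varphi|+|\dot\varphi|+\tr_\omega\chi+|\nabla u|+|R|\leq C$.
\end{prop}

\begin{proof}
Let $T\geq0$ and $0<h\leq1$. For $t\in[T,T+h]$ we have $\omega_t\geq\omega_{T+h}$. The inequality $x-1\geq\log x$ then gives $\Delta(\xi_{T+h}-\varphi)\geq\xi_{T+h}-u-nh$, that is, $(\Box+1)(\xi_{T+h}-\varphi)\leq nh$. So $m(t)=\sup(\xi_t-\varphi(t))$ satisfies
\begin{equation}\label{step}
m(T+h)\leq e^{-h}\big(m(T)+\sup(\xi_{T+h}-\xi_T)\big)+nh^2 .
\end{equation}
Taking $h=1$ shows that $\varphi\geq-C$.

By Jensen's inequality, $(\frac d{dt}+1)\int\varphi\,d\mu\leq\log\int e^ud\mu\leq C$. As $\varphi$ is $C\omega_0$-plurisubharmonic and $\mu$ has $L^p$ density, $\sup\varphi\leq\int\varphi\,d\mu+C\leq C$. Now \eqref{dot} bounds $\dot\varphi$, and Lemma \ref{scale} with $g=0$ and $k=1$ gives the rest.
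\end{proof}

To pass from integral to pointwise estimates we use an auxiliary Monge-Amp\`ere equation, in the manner of \cite{GPS,GPSS}.

\begin{lem}\label{mean}
There are $\lambda,C,c>0$ with the following property. Let $t\geq0$, and let $\omega'$ be either $\omega(t)$ or $\omega_t+\ddbar\xi_t$. Suppose $w\in C^\infty(M\setminus D)$ is bounded above, $\Delta_{\omega'}w\geq-a$ with $a>0$, and $v=\mu\{w>0\}\leq c$. Then $\sup w\leq Cav^\lambda$.
\end{lem}

\begin{proof}
We may assume $v>0$. Write $\omega'=\omega_t+\ddbar\varphi'$. For small $c_t>0$ the function $\ell'=c_t\ell-\varphi'-C$ is negative and has $\Delta_{\omega'}\ell'\geq-n$. For $0<\delta<a/n$ put $w_\delta=w+\delta\ell'$. The set $E=\{w_\delta\geq0\}$ is compact in $M\setminus D$, and $\mu(E)\leq v$.

Write $\mu=F\omega_0^n$ and fix $1<q<p$. By H\"older's inequality, $\|F1_E\|_{L^q}\leq Cv^{n\lambda}$ for some $\lambda>0$. So there is a smooth $F_1\geq1$ on $M$ with $\|F_1\|_{L^q}\leq C$ and $F_1\geq v^{-n\lambda}F$ on $E$. Solve \eqref{CY} for the normalization of $F_1$. The solution $\phi$ is smooth and has bounded oscillation. On $E$, the arithmetic-geometric mean inequality gives
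\[\Delta_{\omega'}(\phi-\varphi')\geq C^{-1}v^{-\lambda}-n\geq(2C)^{-1}v^{-\lambda}\]
when $v$ is small. Hence $w_\delta+5Cav^\lambda(\phi-\varphi')$ is strictly subharmonic on $E$. Its maximum over $E$ is attained on $\partial E$, where $w_\delta=0$. Let $\delta\to0$.
\end{proof}

\section{Convergence of the Potential in $L^1$}

Choose a section $s_Y$ of an ample line bundle such that $Y^\circ=\{s_Y\neq0\}$ is smooth, and such that $\pi$ and its restrictions to the strata of $D$ are submersions over $Y^\circ$. Then $\pi_*\mu$ is a smooth positive volume form on $Y^\circ$.

Put $\hat\mu=\chi^\kappa\wedge\omega_0^{n-\kappa}=J\omega_0^n$. Locally $J$ is comparable to a sum of squares of moduli of holomorphic functions. So a small negative power of $J$ is integrable, and $J\geq c\|s_Y\|^N\circ\pi$ for some $N$. By H\"older's inequality, $\mu$ has density in $L^{p'}(\hat\mu)$ for some $p'>1$. By Jensen's inequality on the fibers, $\pi_*\mu$ has density in $L^{p'}(\omega_Y^\kappa)$. Hence by \cite{EGZ09} there is a bounded $\omega_Y$-plurisubharmonic function $\varphi_\infty$ with
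\begin{equation}\label{limit}
\omega_\infty^\kappa=\Big(\int_Y\omega_Y^\kappa\Big)e^{\varphi_\infty}\pi_*\mu,\qquad \omega_\infty=\omega_Y+\ddbar\varphi_\infty .
\end{equation}
We omit $\pi^*$ from the notation. The probability measures
\[\mu_\infty=e^{\varphi_\infty}\mu,\qquad \tilde\mu=\tbinom n\kappa v_0^{-1}\omega_\infty^\kappa\wedge\omega_0^{n-\kappa}\]
have the same push-forward to $Y$, and both have densities in $L^{p'}(\hat\mu)$.

\begin{lem}\label{elliptic}
We have $\|\xi_t-\varphi_\infty\|_{L^2(\mu)}\leq Ce^{-ct}$.
\end{lem}

\begin{proof}
Put $w=\xi_t-\varphi_\infty$. Integration by parts gives
\[\int_Mw\big((\omega_t+\ddbar\xi_t)^n-(\omega_\infty+e^{-t}\omega_0)^n\big)\leq0 .\]
Let $\bar\xi(y)$ be the average of $\xi_t$ over $M_y=\pi^{-1}(y)$ with respect to $\omega_0^{n-\kappa}$. Dividing by $v_0e^{-(n-\kappa)t}$ and using $\pi_*\tilde\mu=\pi_*\mu_\infty$, we obtain
\[\int_Mw(e^w-1)\,d\mu_\infty\leq\int_M(\xi_t-\bar\xi)\,(d\tilde\mu-d\mu_\infty)+Ce^{-t}.\]
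As $w$ is bounded, it remains to show that $\int|\xi_t-\bar\xi|^2d\hat\mu\leq Ce^{-ct}$. This is trivial if $\kappa=n$, so let $\kappa<n$.

For $y\in Y^\circ$, the restriction of $\xi_t$ to $M_y$ is bounded and $e^{-t}\omega_0$-plurisubharmonic. So its Dirichlet energy on $(M_y,\omega_0)$ is at most $Ce^{-t}$. By the lower bound on $J$ and the implicit function theorem, near each of its points $M_y$ is a graph with bounded gradient over a ball of radius $r=c\|s_Y(y)\|^{N'}$. The fiber is connected and has fixed volume, so it is covered by a connected chain of at most $Cr^{-2n}$ such graphs with definite overlaps. Its Poincar\'e constant is therefore bounded by a power of $r^{-1}$, and
\[\int_{M_y}|\xi_t-\bar\xi|^2\omega_0^{n-\kappa}\leq C\|s_Y(y)\|^{-N''}e^{-t}.\]
Use this where $\|s_Y\|^{N''}\geq e^{-t/2}$. The remaining part of $Y$ has volume at most $Ce^{-ct}$.
\end{proof}

\begin{prop}\label{L1}
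We have $\|\varphi(t)-\varphi_\infty\|_{L^1(\mu)}+\|u(t)-\varphi_\infty\|_{L^1(\mu)}\leq Ce^{-ct}$.
\end{prop}

\begin{proof}
For $t'\geq t$, the Laplacian of $\xi_{t'}-\xi_t$ with respect to $\omega_t+\ddbar\xi_t$ is at least $-n$. Apply Lemma \ref{mean} to $\xi_{t'}-\xi_t-e^{-ct/2}$, with $c$ as in Lemma \ref{elliptic}. This gives $\xi_{t'}\leq\xi_t+Ce^{-c_1t}$ for some $0<c_1<1$.

Now iterate \eqref{step} over $[t/2,t]$, with equal steps $h$ comparable to $e^{-c_1t/4}$. We get
\[m(t)\leq Ce^{-t/2}+C\big(h+h^{-1}e^{-c_1t/2}\big)\leq Ce^{-ct}.\]
With Lemma \ref{elliptic}, this bounds the negative part of $\varphi-\varphi_\infty$ in $L^1$. For the positive part, Jensen's inequality gives
\[\Big(\frac d{dt}+1\Big)\int(\varphi-\varphi_\infty)\,d\mu_\infty\leq\log\int e^ud\mu\leq Ce^{-t},\]
so $\int(\varphi-\varphi_\infty)d\mu_\infty\leq C(1+t)e^{-t}$. Finally $\ddot\varphi=-R-\kappa-\dot\varphi$ is bounded. Hence $|\dot\varphi(t)|\leq h^{-1}|\varphi(t+h)-\varphi(t)|+Ch$, and optimizing in $h$ proves the claim for $u$.
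\end{proof}

\section{The Limiting Metric}

In this section and the next we assume $\kappa\geq1$.

\begin{lem}\label{smooth}
On $Y^\circ$ the current $\omega_\infty$ is a smooth K\"ahler metric, and
\[\omega_\infty\geq c\,\omega_Y,\qquad|\nabla\varphi_\infty|\leq C,\qquad\Ric(\omega_\infty)\geq-\omega_\infty .\]
\end{lem}

\begin{proof}
By Proposition \ref{L1}, $\omega(t)\to\omega_\infty$ weakly. So the inequalities $\omega\geq c\chi$ and $\sqrt{-1}\partial u\wedge\bar\partial u\leq C\omega$ pass to the limit. The first of them and \eqref{limit} bound the Laplacian of $\varphi_\infty$ locally on $Y^\circ$. Smoothness then follows from \cite{Wa} and Schauder theory.

Let $q$ be a local potential of $\omega_Y$. The measure $e^{-q}\mu$ defines a singular metric on $-K_M$ with curvature $2\pi[D_\beta]\geq0$, and it is locally integrable. For a proper K\"ahler submersion and a positively curved twisting bundle, the logarithm of the fiberwise Bergman kernel of the twisted relative canonical bundle is plurisubharmonic \cite{BP,Ca}. Here that kernel is $e^q/\pi_*\mu$. Thus $\omega_Y-\ddbar\log\pi_*\mu\geq0$, which by \eqref{limit} is the Ricci bound.
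\end{proof}

The function $\ell_Y=\log\|s_Y\|^2$ has bounded Laplacian on $(Y^\circ,\omega_\infty)$. So the maximum principle holds there for bounded functions. Integration by parts gives $\int_{\{\ell_Y>-2l\}}|\nabla\ell_Y|^2\leq Cl$. Composing $\ell_Y/l$ with a fixed cutoff function, we obtain $\zeta_l\in C_c^\infty(Y^\circ)$ which equal $1$ on an exhaustion and satisfy
\begin{equation}\label{cutoff}
\int\big(|\nabla\zeta_l|^2+|\Delta\zeta_l|\big)dV\to0 .
\end{equation}
Let $P_s=e^{s\Delta}$ be the heat semigroup of $(Y^\circ,\omega_\infty)$, and $p_s$ its kernel.

\begin{lem}\label{lip}
For bounded $h$ and $0<s\leq1$ we have $|\nabla P_sh|\leq Cs^{-1/2}\sup|h|$.
\end{lem}

\begin{proof}
Write $\Delta_t$ for the Laplacian of $\omega(t)$. We first claim that
\begin{equation}\label{lapconv}
\Delta_t\zeta\to\Delta\zeta\ \text{ boundedly and in }L^1(\mu),\qquad\text{for }\zeta\in C_c^\infty(Y^\circ).
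\end{equation}
At a point of $M^\circ=\pi^{-1}(Y^\circ)\setminus D$, let $\omega_H$ be the quotient metric induced by $\omega(t)$ on the tangent space of $Y$. Then $\Delta_t\zeta=\tr_{\omega_H}\ddbar\zeta$ and $\omega_H\geq c\omega_Y$. Let $x_1,\dots,x_\kappa$ be the eigenvalues of $\omega_\infty$ with respect to $\omega_H$, and let $\vartheta\in C_c^\infty(M^\circ)$ with $0\leq\vartheta\leq1$. Since $e^u\mu\to\mu_\infty$ in total variation,
\[\limsup_{t\to\infty}\int\vartheta\sum x_i\,d\mu_\infty\leq\lim_{t\to\infty}\frac{n\int\chi\wedge\omega_t^{n-1}}{\int\omega_t^n}=\kappa .\]
The $\omega_H$-length of a vector is at most the $\omega(t)$-length of any lift of it. Fixing a smooth lift and using the weak convergence of $\omega(t)$, we get
\[\limsup_{t\to\infty}\int\vartheta\sum x_i^{-1}d\mu_\infty\leq\kappa\int\vartheta\,d\mu_\infty .\]
So the upper limit of $\int\vartheta\sum(x_i+x_i^{-1}-2)d\mu_\infty$ is at most $\kappa\int(1-\vartheta)d\mu_\infty$. Letting $\vartheta\uparrow1$ shows that $x_i\to1$ in measure, which proves \eqref{lapconv}.

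By approximation we may assume $h\in C_c^\infty(Y^\circ)$ and $|h|\leq1$. Solve $\Box H=0$ on $[T,T+1]$ with initial data $h$, and put $s=t-T$. Lemma \ref{caloric} and the maximum principle give
\[\sqrt{-1}\partial H\wedge\bar\partial H\leq Cs^{-1}\omega(t),\qquad|\partial_tH|\leq Cs^{-1},\qquad|H-h|\leq C_hs .\]
Take a weak limit $H_\infty$ along a sequence $T\to\infty$. It satisfies $\sqrt{-1}\partial H_\infty\wedge\bar\partial H_\infty\leq Cs^{-1}\omega_\infty$, so it is constant on the fibers over $Y^\circ$. For $\zeta\in C_c^\infty(Y^\circ)$ we have
\[\int\zeta\,\partial_tH\,e^ud\mu=\int H\,\Delta_t\zeta\,e^ud\mu,\]
as a limit of the same identity on the smooth flows. By \eqref{lapconv} and \eqref{limit}, $H_\infty$ solves the heat equation on $Y^\circ$. It is bounded and has initial data $h$, so it equals $P_sh$.
\end{proof}

\begin{prop}\label{rcd}
The metric completion of $(Y^\circ,\omega_\infty)$, with its volume measure, is a compact $\mathrm{RCD}(-1,2\kappa)$ space. For $x,y\in Y^\circ$, $d=d(x,y)$ and $0<r,s\leq1$,
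\begin{gather}
C^{-1}r^{2\kappa}\leq\vol B(y,r)\leq Cr^{2\kappa},\label{vol}\\
C^{-1}s^{-\kappa}e^{-Cd^2/s}\leq p_s(y,x)\leq Cs^{-\kappa}e^{-d^2/(Cs)},\qquad s|\nabla\log p_s|^2\leq C(1+d^2/s).\label{gauss}
\end{gather}
\end{prop}

\begin{proof}
Let $E\Subset Y^\circ$ be a smooth domain of small volume, with first Dirichlet eigenvalue $\Lambda$ and eigenfunction $w>0$. Repeat the proof of Lemma \ref{mean} on a resolution $Y'$ of $Y$, with $a=\Lambda\sup w$. No barrier is needed. The auxiliary equation is solved in the K\"ahler class of $\omega_Y+\epsilon\omega_{Y'}$, with $\epsilon$ so small that $\epsilon\omega_{Y'}\leq\omega_\infty$ on $E$. The result is $\Lambda\geq c\,\vol(E)^{-\lambda'}$ for some $\lambda'>0$.

By \cite{BCLS} this Faber-Krahn inequality implies a Sobolev inequality $\|h\|_{L^{2q}}\leq C\|h\|_{W^{1,2}}$ for some $q>1$ (compare \cite{GPSS}). By \eqref{cutoff} it applies to the functions $(r-d(y,\cdot))_+$, and the usual iteration gives $\vol B(y,r)\geq cr^N$ for some $N$. As the volume is finite, the completion is compact. The Sobolev inequality also shows that $W^{1,2}\subset L^2$ is compact and that eigenfunctions are bounded. By Lemma \ref{lip} they have bounded gradient. Since $d$ is the length metric of $Y^\circ$, a Sobolev function with $|\nabla h|\leq1$ is $1$-Lipschitz.

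These properties, the cutoffs \eqref{cutoff} and the Ricci bound on $Y^\circ$ are the hypotheses of Honda's criterion \cite[Corollary 3.10]{Ho}, whose conclusion is the RCD property. Now \eqref{vol} is the Bishop-Gromov inequality, and the two-sided bound on $p_s$ is the Gaussian estimate of \cite{JLZ}. The last bound follows from Hamilton's estimate $s|\nabla\log v|^2\leq C\log(\sup v/v)$ for bounded positive solutions $v$ of the heat equation \cite{Ha}, applied to $p$ from time $s/2$ on. Its proof by the maximum principle is valid here, because $p$ is bounded below and has bounded gradient at positive times.
\end{proof}

Integrating the Bochner formula against $\zeta_l$ gives $\|\Hess h\|_{L^2}\leq C(\|\Delta h\|_{L^2}+\|\nabla h\|_{L^2})$ for finite sums of eigenfunctions. By density,
\begin{equation}\label{hess}
h\in W^{1,2},\ \Delta h\in L^2\quad\Longrightarrow\quad\Hess h\in L^2 .
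\end{equation}

\section{A Partial $C^0$ Estimate}

\begin{prop}\label{partial}
There is $C_2>0$ such that for each real $k\geq1$ there is a function $g_k$ on $Y$ with the following properties. The form $\omega_Y+\ddbar g_k$ is the pullback of a K\"ahler metric on a product of projective spaces with bisectional curvature at most $C_2k$, and $|g_k-\varphi_\infty|\leq C_2/k$ on $Y^\circ$.
\end{prop}

For bounded $k$ we may take $g_k=0$. For large $k$ we will construct, at each $y\in Y^\circ$, a holomorphic section whose squared norm is close to the heat kernel at $y$. All constants below are independent of $y$.

Let $e_i$ be a section of $L_i$ with $|e_i|_{h_i}\leq1$ and $|e_i|_{h_i}(y)=1$, coming from a linear form. Let $q_i$ be a fixed smooth function of $|e_i|^2_{h_i}$ which equals $-\log|e_i|^2_{h_i}$ where $|e_i|_{h_i}\geq\frac12$. Put
\[U=\varphi_\infty+\sum a_iq_i,\qquad Y_y=\{|e_i|_{h_i}>\tfrac12\text{ for all }i\}.\]
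By Lemma \ref{smooth}, $|\nabla U|+|\ddbar U|\leq C$ and $Y_y\supset B(y,c)$. On $Y_y$ we have $\ddbar U=\omega_\infty$.

In the next three lemmas we use the norms of the Riemannian metric $g_\infty$ of $\omega_\infty$, whose Laplace-Beltrami operator is $2\Delta$. For $0<s\leq\frac12$ write
\[p_s(y,\cdot)=e^{-f},\qquad d\nu_s=e^{-f}dV,\qquad\|\cdot\|_q=\|\cdot\|_{L^q(\nu_s)},\qquad\delta(s)=\|s\,\Hess f-g_\infty\|_2 .\]
For fixed $s$, the function $f$ is bounded and has bounded gradient and Laplacian. The first lemma is the entropy formula of Ni \cite{Ni}.

\begin{lem}\label{entropy}
We have $\int_0^{1/2}\delta(s)^2\,ds/s\leq C$.
\end{lem}

\begin{proof}
Let $\mathcal N=\int f\,d\nu_s$ and $I=\int|\nabla f|^2d\nu_s=\int\tr\,\Hess f\,d\nu_s$, so that $2\mathcal N'=I$. On $Y^\circ$,
\[(\partial_s-\Delta)(e^{-f}|\nabla f|^2)=-e^{-f}\big(|\Hess f|^2+\Ric(\nabla f,\nabla f)\big).\]
Integrating against $\zeta_l$ gives $\|\Hess f\|_2^2\leq-I'+I$. Therefore
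\[\delta^2/s\leq-(sI+2\mathcal N-2\kappa\log s)'+sI .\]
By \eqref{vol} and \eqref{gauss}, both $sI$ and $\mathcal N-\kappa\log s$ are bounded.
\end{proof}

Let $d^c=\sqrt{-1}(\bar\partial-\partial)$. For real functions $a$ and $b$, the $(0,1)$ part of $d^ca-db$ is $\sqrt{-1}\,\bar\partial(a+\sqrt{-1}b)$. The next lemma says that at a scale where $\delta$ is small, an almost closed form $d^ca$ is almost exact.

\begin{lem}\label{gap}
Let $a\in C^\infty(Y^\circ)$ have bounded gradient and Laplacian. Let $b\in W^{1,2}$ minimize $\|d^ca-db\|_2$, and put $\alpha=d^ca-db$. Then
\[\|\alpha\|_1\leq C\sqrt s\,\|dd^ca\|_2+C\delta(s)\|\alpha\|_2 .\]
\end{lem}

\begin{proof}
The minimizer is smooth on $Y^\circ$, and the vector field $X$ dual to $\alpha$ satisfies $\mathrm{div}(e^{-f}X)=0$. As $d^ca$ is coclosed, $2\Delta b=-\langle df,\alpha\rangle\in L^2$. So $\nabla X\in L^2$ by \eqref{hess}.

Fix $\epsilon>0$ and put $W=(\epsilon^2+|X|^2)^{1/2}$. At a given point take an orthonormal frame with first vector parallel to $X$, and let $A_{ij}=\nabla_iX_j$. Commuting derivatives gives
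\[e^f\mathrm{div}\Big(e^{-f}\frac{\nabla_XX}W\Big)=\frac1W\Big((\Ric+\Hess f)(X,X)+\sum_{i,j}A_{ij}A_{ji}-\frac{|X|^2}{W^2}\sum_jA_{1j}A_{j1}\Big).\]
The last two sums together have the form $\sum c_{ij}A_{ij}A_{ji}$ with $0\leq c_{ij}\leq1$. Since $A_{ij}A_{ji}\geq-\frac14(A_{ij}-A_{ji})^2$, they are at least $-C|d\alpha|^2$. Also
\[s(\Ric+\Hess f)\geq\big(\tfrac12-|s\,\Hess f-g_\infty|\big)g_\infty .\]
The field $\nabla_XX/W$ lies in $L^2$. Integrating against $\zeta_l\,d\nu_s$ and letting $l\to\infty$, we obtain
\[\int\frac{|X|^2}Wd\nu_s\leq\frac{Cs}\epsilon\|d\alpha\|_2^2+2\delta(s)\|\alpha\|_2 .\]
Finally use $|X|\leq|X|^2/W+\epsilon$ and optimize in $\epsilon$.
\end{proof}

\begin{lem}\label{campanato}
Put $\mathcal D(s)=s^{-1/2}\inf_{b\in W^{1,2}}\|d^cU-db\|_4$. There are a constant $\vartheta\in(0,\frac12)$ and numbers $s_i\in[\vartheta^{2i+1},\vartheta^{2i}]$, $i\geq1$, such that $\sum\delta(s_i)^2\leq C$ and $\mathcal D(s_i)\leq C$.
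\end{lem}

\begin{proof}
Apply Lemma \ref{gap} with $a=U$. The resulting form $\alpha=d^cU-db$ satisfies
\[\|\alpha\|_1\leq C\sqrt s\,\big(1+\delta(s)\mathcal D(s)\big).\]
The forms $\alpha_r=d^cP_rU-dP_rb$ solve the Hodge heat equation on $Y^\circ$. They are bounded for $r$ away from $0$, and tend to $\alpha$ in $L^2$ as $r\to0$. By the Bochner formula and the maximum principle, $|\alpha_r|\leq e^rP_r|\alpha|$. Moreover, Lemma \ref{lip} gives
\[|\nabla(P_rU-U)|\leq\int_0^r|\nabla P_{r'}\Delta U|\,dr'\leq C\sqrt r .\]
Take $r=c_0s$ with $c_0$ a small constant. By \eqref{gauss}, $p_r(x,z)\leq Ce^{Cd(x,y)^2/s}p_s(y,z)$ for all $x,z$. Hence
\[|d^cU-dP_rb|(x)\leq Ce^{Cd(x,y)^2/s}\big(\|\alpha\|_1+\sqrt s\big).\]
If $\vartheta$ is small and $s'\leq\vartheta s$, the exponential factor is bounded in $L^4(\nu_{s'})$. Thus
\[\mathcal D(s')\leq C_1\big(1+\delta(s)\mathcal D(s)\big)\qquad\text{for }\vartheta^3s\leq s'\leq\vartheta s .\]
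By Lemma \ref{entropy} we can choose the $s_i$ with $\sum\delta(s_i)^2\leq C$. Then $C_1\delta(s_i)$ is always bounded, and it exceeds $\frac12$ for only a bounded number of indices. Since $\mathcal D(s_1)\leq C$, the recursion bounds every $\mathcal D(s_i)$.
\end{proof}

For large real $k$ put $m_i=\lfloor ka_i\rfloor-1$ and $r_i=ka_i-m_i\in[1,2)$. Give $L^{(k)}=\sum m_iL_i$ the metric $e^{-k\varphi_\infty}\prod h_i^{m_i}$. Its curvature is $k\omega_\infty-\theta$, where $\theta=\sum r_i\theta_i$ satisfies $0\leq\theta\leq C\omega_\infty$.

\begin{lem}\label{sup}
Every $\sigma\in H^0(Y,L^{(k)})$ satisfies $|\sigma|^2+k^{-1}|\nabla\sigma|^2\leq Ck^\kappa\int|\sigma|^2dV$ on $Y^\circ$.
\end{lem}

\begin{proof}
By Lemma \ref{smooth}, $|\sigma|$ and $|\nabla\sigma|$ are bounded, so the maximum principle applies. We have $\Delta|\sigma|^2\geq|\nabla\sigma|^2-\kappa k|\sigma|^2$. So $|\sigma|^2\leq e^\kappa P_{1/k}|\sigma|^2$, and \eqref{gauss} gives the first bound. Now normalize $\sup|\sigma|=1$. The Bochner and Chern-Lu formulas give
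\[\Delta|\nabla\sigma|^2\geq-Ck|\nabla\sigma|^2-2|\nabla\sigma||\nabla\tr\,\theta|,\qquad\Delta\tr\,\theta\geq c|\nabla\tr\,\theta|^2-C .\]
For $C'$ large, $Q=|\nabla\sigma|^2+\tr\,\theta+C'k|\sigma|^2$ satisfies $\Delta Q\geq kQ-Ck^2$. Hence $Q\leq Ck$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{partial}]
Let $\epsilon\in(0,\frac13)$ be a small constant, to be fixed below. By Lemma \ref{campanato} there is $N_1=N_1(\epsilon)$ such that, for all large $k$, some $s=s_i$ satisfies
\[\epsilon^{-1}\leq ks\leq N_1,\qquad\delta(s)\leq\epsilon,\qquad s\leq\epsilon^2 .\]
Put $N=\lfloor ks\rfloor$ and $k'=k/N$, so that $1\leq k's\leq1+2\epsilon$. Let $m_i'$ and $r_i'$ be the numbers attached to $k'$.

Apply Lemma \ref{gap} to $a=k'U-f$. Since $\nu_s(Y^\circ\setminus Y_y)\leq Cs$, we have $\|dd^ca\|_2\leq C\epsilon/s$. By Lemma \ref{campanato} and \eqref{gauss} there is a form $\alpha_1=d^ca-db_1$ with $\|\alpha_1\|_4\leq Cs^{-1/2}$. So the minimizer $\alpha=d^ca-db$ satisfies $\|\alpha\|_1\leq C\epsilon s^{-1/2}$. By orthogonality and H\"older's inequality,
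\[\|\alpha\|_2^2=\int\langle\alpha,\alpha_1\rangle d\nu_s\leq\|\alpha\|_1^{1/2}\|\alpha\|_2^{1/2}\|\alpha_1\|_4 .\]
Hence $\|\alpha\|_2^2\leq C\epsilon^{2/3}/s$.

Let $\zeta$ be a cutoff function supported in $Y_y$, equal to $1$ on $B(y,c)$, with $|\nabla\zeta|\leq C$. On $Y^\circ$ define the smooth section
\[\sigma_0=\zeta\exp\Big(\tfrac12\big(a+\sqrt{-1}\,b-\textstyle\sum r_i'q_i\big)\Big)\prod e_i^{m_i'}\]
of $L^{(k')}$. It satisfies
\[|\sigma_0|^2=\zeta^2p_s(y,\cdot),\qquad\int|\bar\partial\sigma_0|^2dV\leq C(\|\alpha\|_2^2+1).\]
The manifold $Y^\circ$ is affine, and the curvature of $L^{(k')}$ plus $\Ric(\omega_\infty)$ is at least $\frac12k'\omega_\infty$. The $L^2$ estimate for $\bar\partial$ \cite{De} therefore gives a holomorphic section $\sigma$ on $Y^\circ$ with
\begin{equation}\label{close}
\int|\sigma-\sigma_0|^2dV\leq\frac C{k'}\int|\bar\partial\sigma_0|^2dV\leq C\epsilon^{2/3}.
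\end{equation}
As $\omega_\infty\geq c\omega_Y$ and $\varphi_\infty$ is bounded, $\sigma$ extends to the regular part of $Y$, and then to $Y$ by normality.

By Lemma \ref{sup}, $|\nabla\sigma|\leq Cs^{-(\kappa+1)/2}$. By \eqref{gauss}, $|\sigma_0|\geq c_1s^{-\kappa/2}$ on $B(y,\sqrt s)$. Suppose that $|\sigma(y)|\leq\frac14c_1s^{-\kappa/2}$. Then $|\sigma-\sigma_0|\geq\frac12c_1s^{-\kappa/2}$ on $B(y,c\sqrt s)$, which by \eqref{vol} contradicts \eqref{close} if $\epsilon$ is small. Fix such an $\epsilon$.

The integers $m_i-Nm_i'=Nr_i'-r_i$ are nonnegative, so
\[\tilde\sigma=\sigma^N\prod e_i^{m_i-Nm_i'}\in H^0(Y,L^{(k)}).\]
As $N\leq N_1$, Lemma \ref{sup} and the lower bound at $y$ give $|\tilde\sigma(y)|^2\geq ck^\kappa\int|\tilde\sigma|^2dV$. Thus an orthonormal basis $\{\sigma_l\}$ of $H^0(Y,L^{(k)})$ satisfies $C^{-1}\leq k^{-\kappa}\sum|\sigma_l|^2\leq C$ on $Y^\circ$. By continuity the $\sigma_l$ have no common zero on $Y$, so they define a map $\Phi$ to a projective space. Put
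\[g_k=\varphi_\infty+\frac1k\log\Big(k^{-\kappa}\sum|\sigma_l|^2\Big).\]
Then $|g_k-\varphi_\infty|\leq C/k$, and $\omega_Y+\ddbar g_k=\frac1k(\Phi^*\omega_{FS}+\sum r_i\theta_i)$. Since $r_i\geq1$, this is the pullback of a product metric with bisectional curvature at most $Ck$.
\end{proof}

From now on $\varphi_\infty$ denotes the continuous function $\lim g_k$ on $Y$. If $\kappa=0$, Proposition \ref{partial} holds trivially with $g_k=\varphi_\infty=0$.

\section{Convergence}

The next proposition removes the exceptional set from an estimate in measure. Let $\lambda$ be as in Lemma \ref{mean}.

\begin{prop}\label{upgrade}
Let $\eta(t)$ be either $e^{-\gamma t}$ with $0<\gamma\leq1$, or $(1+t)e^{-t}$. Suppose that
\[\mu\{|u(t)-\varphi_\infty|>C_1\eta(t)\}\leq C_1\eta(t)^{1/\lambda}\qquad\text{for all }t\geq0 .\]
Then $|u-\varphi_\infty|\leq C\eta(t)$ on $(M\setminus D)\times[0,\infty)$.
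\end{prop}

\begin{proof}
Enlarge $C_2$ so that $|u-\varphi_\infty|\leq C_2$. Choose $t_1\geq3$ so that, for $t\geq t_1$, the measure in the hypothesis is small enough for Lemma \ref{mean}. For $T>t_1$ let $Q$ be the supremum of $|u-\varphi_\infty|/\eta$ over $(M\setminus D)\times[0,T]$. We may assume $Q>0$. We claim that
\begin{equation}\label{half}
|u(t)-\varphi_\infty|\leq\big(\tfrac12Q+C\big)\eta(t)\qquad\text{for }t_1\leq t\leq T,
\end{equation}
with $C$ independent of $Q$ and $T$. This gives $Q\leq C$, and so proves the proposition.

If $Q\eta(t)>4C_2$, then \eqref{half} is clear. Otherwise put $k=4C_2/(Q\eta(t))\geq1$ and $w=u-g_k$. On $[t-3/k,t]$ we have
\[|w|\leq e^3Q\eta(t)+C_2/k=(4e^3+1)C_2/k .\]
So Lemma \ref{scale} gives $\psi=\tr_\omega\chi_{g_k}\leq C$ at time $t$, and hence $|\Delta w|=|R+\psi|\leq C$. Outside a set of measure $C_1\eta^{1/\lambda}$ we have $|w|\leq C_1\eta+C_2/k$. Applying Lemma \ref{mean} to $\pm w-C_1\eta-C_2/k$ gives $|w|\leq C\eta+C_2/k$ everywhere. Since $2C_2/k=\frac12Q\eta(t)$, this is \eqref{half}.
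\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{L1} and Chebyshev's inequality, the hypothesis of Proposition \ref{upgrade} holds with $\eta=e^{-3\gamma t}$ for small $\gamma>0$. Thus
\begin{equation}\label{potrate}
|u-\varphi_\infty|\leq Ce^{-3\gamma t}.
\end{equation}
By Lemma \ref{qual} it is enough to consider large times $t_0$. Put $k=e^{\gamma t_0}$. Then $|u-g_k|\leq C/k$ on $[t_0-3/k,t_0]$. On $[t_0-1/k,t_0]$, Lemma \ref{scale} provides a function $0\leq G\leq C/k$ with $\Box(R+G)\leq C$. By \eqref{basic} we also have $\Box R\geq-C$. Let $H$ solve $\Box H=0$ with $H=R$ at time $t_0-1/k$. The maximum principle gives
\begin{equation}\label{RH}
|R-H|\leq C/k\qquad\text{on }[t_0-1/k,t_0].
\end{equation}
By Lemma \ref{caloric}, $|\partial_tH|\leq Ck$ on the second half of this interval. Therefore
\[|R(x,t)-R(x,t_0)|\leq C/k\qquad\text{for }t_0-k^{-2}\leq t\leq t_0 .\]
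Average over these $t$, and use $R+\kappa=-\dot u$ and \eqref{potrate}. We get
\[|R(x,t_0)+\kappa|\leq\frac Ck+k^2\big|u(x,t_0)-u(x,t_0-k^{-2})\big|\leq Ce^{-\gamma t_0}.\qedhere\]
\end{proof}

\section{The Big and Nef Case}

Now let $\kappa=n$. After undoing the change of time, the lower bound in Theorem \ref{big} is \eqref{lower}. For the upper bound we first sharpen \eqref{potrate}.

\begin{lem}\label{bigpot}
We have $|\varphi-\varphi_\infty|+|\dot\varphi|\leq C(1+t)^2e^{-t}$.
\end{lem}

\begin{proof}
We begin with the barrier argument of \cite{TZ}. By Kodaira's lemma there is a function $\ell_0\leq0$ with analytic singularities such that $\chi+\ddbar\ell_0\geq c\omega_0$. Away from its poles,
\begin{equation}\label{phidot}
\Box(e^t\dot\varphi)=-\tr_\omega\omega_0,\qquad\Box(u-\ell_0)\geq c\,\tr_\omega\omega_0-n .
\end{equation}
The maximum principle gives $-C(1+t-\ell_0)\leq e^t\dot\varphi\leq C$. Integrating from $t$ to $\infty$, we find $|u-\varphi_\infty|\leq Ce^{-t}(1+t-\ell_0)$. Moreover $\mu\{\ell_0<-Nt\}\leq Ce^{-cNt}$ for every $N$. Taking $N$ large, Proposition \ref{upgrade} gives $|u-\varphi_\infty|\leq C(1+t)e^{-t}$. The lemma follows from $\partial_t(e^t(\varphi-\varphi_\infty))=e^t(u-\varphi_\infty)$.
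\end{proof}

\begin{proof}[Proof of Theorem \ref{big}]
Fix a large $t_0$. Put $\eta=t_0^2e^{-t_0}$, $k=1/\eta$, $w=u-g_k$ and $\Gamma=\omega-\chi_{g_k}$. By Lemmas \ref{bigpot} and \ref{scale}, on $[t_0-1,t_0]$ the conical flow satisfies
\begin{equation}\label{small}
|w|+|\varphi-g_k|+|\dot\varphi|+|\nabla w|^2\leq C\eta,\qquad|\Gamma|+|R|\leq C .
\end{equation}

In order to integrate by parts we return to the smooth flows. Fix a smooth positive function $h$ on $M$. Let $d\nu_t=K\omega^n$, $K=e^{-f}$, be the probability measures solving the conjugate heat equation, with $K(t_0)$ proportional to $h$. Write $\langle\cdot\rangle$ for integration against $\nu_t$, so that $\frac d{dt}\langle Q\rangle=\langle\Box Q\rangle$.

By Lemma \ref{qual}, $\nu_t\leq C_{t_0,h}\,\mu$. The quantities in \eqref{small} and $\tr_\omega\omega_0$ are bounded independently of $j$, and they converge locally uniformly off $D$. So we may use \eqref{small} inside $\langle\cdot\rangle$, at the cost of errors which tend to zero as $j\to\infty$. We omit these errors. The constants $C$ below do not depend on $t_0$ or $h$.

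We first estimate $\mathcal G=\langle|\nabla\nabla f|^2+|\ddbar f|^2\rangle$. Integration by parts gives $\langle|\nabla f|^4\rangle\leq C\mathcal G$. Perelman's formula for $\mathcal F=\langle|\nabla f|^2+\cS\rangle$ along the twisted flow \cite{CS} reads, in our normalization,
\[\dot{\mathcal F}=\mathcal F+\big\langle|\rho+\ddbar f|^2+|\nabla\nabla f|^2+\Theta(\nabla f,\overline\nabla f)\big\rangle .\]
By \eqref{theta} and $\langle\epsilon_j^2\rangle\to0$, the term containing $\Theta$ is at least $-\frac14\mathcal G-1$ for large $j$. By \eqref{basic}, $\mathcal J=\mathcal F+\langle\cS\rangle$ then satisfies
\[\dot{\mathcal J}\geq\tfrac14\mathcal G-C\geq c\mathcal J^2-C,\qquad\mathcal J\geq-C .\]
Hence $\mathcal J\leq C/(t_0-t)$, and $\int_{t_0-1}^{t_0-r}\mathcal G\,dt\leq C/r$ for $0<r<1$. Put $I=[t_0-1,t_0-\eta]$. Summing over dyadic values of $r$ gives $\int_I\mathcal G^{1/2}dt\leq Ct_0$. Since $|\ddbar K|\leq K(|\ddbar f|+|\nabla f|^2)$, we conclude that
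\begin{equation}\label{hessK}
\int_I\int_M|Q||\ddbar K|\,\omega^ndt\leq Ct_0\sup_I\langle Q^2\rangle^{1/2}
\end{equation}
for every function $Q$.

Put $\cE=\rho+\omega$ and $Z=\tr_\omega\cE=\cS+n\geq0$. Then
\[\cE=e^{-t}\omega_0-\ddbar\dot\varphi=\Gamma-\ddbar w,\qquad\Box Z=|\cE|^2-Z .\]
The first equation in \eqref{phidot} gives $\int_I\langle e^{-t}\tr_\omega\omega_0\rangle dt\leq C\eta$. Since $\langle Z\rangle=\langle e^{-t}\tr_\omega\omega_0\rangle-\int\dot\varphi\,\Delta K\,\omega^n$, it follows from \eqref{hessK} that
\begin{equation}\label{Z}
\int_I\langle Z+Z^2\rangle dt\leq Ct_0\eta .
\end{equation}

If $n=1$ then $|\cE|^2=Z^2$. If $n\geq2$ then $|\cE|^2\omega^n=Z^2\omega^n-n(n-1)\cE^2\wedge\omega^{n-2}$. Because $\Gamma=e^{-t}\omega_0+\ddbar(\varphi-g_k)$, we can write
\[\cE^2=\Gamma\wedge e^{-t}\omega_0+\Gamma\wedge\ddbar(\varphi-g_k-2w)-\ddbar\big(\sqrt{-1}\partial w\wedge\bar\partial w\big).\]
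Wedge with $K\omega^{n-2}$, integrate, and move $\ddbar$ onto $K$ in the last two terms. By \eqref{small}, \eqref{hessK} and \eqref{Z},
\[\int_I\langle|\cE|^2\rangle dt\leq Ct_0\eta .\]
By \eqref{Z} there is a time in $[t_0-1,t_0-\frac12]$ at which $\langle Z\rangle\leq Ct_0\eta$. Integrating $\frac d{dt}\langle Z\rangle\leq\langle|\cE|^2\rangle$ from that time shows that $\langle Z\rangle\leq Ct_0\eta$ at time $t_0-\eta$.

Finally, let $H$ solve $\Box H=0$ with $H=\cS$ at time $t_0-\eta$. Then $\langle H\rangle$ is constant in time. The proof of \eqref{RH} applies with $k=1/\eta$, so in the limit $j\to\infty$ we have $R\leq H+C\eta$ at time $t_0$. Thus the conical flow satisfies
\[\int_M(R+n)\,h\,\omega(t_0)^n\leq Ct_0\eta\int_Mh\,\omega(t_0)^n .\]
As $h$ is arbitrary, $R(t_0)+n\leq Ct_0^3e^{-t_0}$ on $M\setminus D$.
\end{proof}

\end{document}
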